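# From the Eves to $\Lambda$-Fleming-Viot processes via size-biased orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a $\Lambda$-Fleming-Viot population, the ancestors ranked by the persistence of their progeny are called the Eves. They form an i.i.d. sample of the initial population, and this is why the lookdown representation can be read from a flow of bridges. We prove the converse. First we consider an arbitrary stochastic flow with one parent per reproduction event, assuming neither exchangeability, neutrality nor monotonicity, and we show that its Eves are i.i.d. if and only if it generates a $\Lambda$-Fleming-Viot process. Second we show that this rigidity is stable under approximation, and we extend it to reproduction that depends on the past. Finally we construct a non-exchangeable flow with two parents per event whose Eves are i.i.d., so that the restriction to one parent cannot be removed.

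**Keywords:** Stochastic flow; Fleming-Viot process; Coalescent; Lookdown process; Size-biased order; Exchangeability.

## 1 Introduction

The $\Lambda$-coalescents of Pitman [14] and Sagitov [15] describe genealogies in which many lineages may merge at once, but two mergers never happen simultaneously. Let $\Lambda$ be a finite measure on $[0,1]$. The restriction $(\Pi^{[n]}_t,t\ge0)$ of the coalescent to $[n]:=\{1,\dots,n\}$ starts from the partition $0_n$ into singletons. When it has $m$ blocks, any given $k\geq 2$ of them merge at rate
$$\lambda_{m,k}:=\int_{[0,1]}x^{k-2}(1-x)^{m-k}\Lambda(dx).$$
Forward in time, the same population is described by the $\Lambda$-Fleming-Viot process [2, 5]. Let $E$ be a compact metric space. For a probability measure $\mu$ on $E$ and bounded measurable functions $f=(f_1,\dots,f_n)$, set
$$G_f(\mu):=\prod_{i=1}^n\mu(f_i),\qquad L_\Lambda G_f(\mu):=\sum_{\substack{K\subset[n]\\ \#K\ge2}}\lambda_{n,\#K}\Big(\mu\Big(\prod_{i\in K}f_i\Big)\prod_{i\notin K}\mu(f_i)-G_f(\mu)\Big).$$
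The $\Lambda$-Fleming-Viot process is the Markov process with generator $L_\Lambda$. Its semigroup is characterised by the duality
$$P^\Lambda_tG_f(\mu)=\mathbb E\Big[\prod_{B\in\Pi^{[n]}_t}\mu\Big(\prod_{i\in B}f_i\Big)\Big].\tag{1.1}$$

This process can be obtained from the lookdown representation of Donnelly and Kurtz [5], or from the flow of bridges of Bertoin and Le Gall [2]. Labbé [9] unified the two constructions. He ranked the ancestors by the persistence of their progeny and called them the Eves. Whenever they exist, he proved that they are i.i.d. and that they are the particles of a lookdown process.

The ranking makes sense in any population model, so one may ask how far this unification extends. The classification theorems of [2, 12, 14, 15, 16] do not answer the question, since they take exchangeability as an axiom. Our objective is to show that, with one parent per reproduction event, exchangeability is a *consequence* of the law of the Eves. We proceed in three steps. First we observe that i.i.d. Eves make the product measure invariant under size-biased ordering. Second we prove that this invariance forces each small time step to be a $\Lambda$-Fleming-Viot step. Third we iterate.

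### 1.1 Flows of ancestors

Let $\ell$ be a probability measure on $E$, which gives the distribution of the individuals in space. We write $A_{s,t}(x)$ for the location of the ancestor at time $s$ of the individual located at $x$ at time $t$. The following definition is in the spirit of Le Jan and Raimond [10], without any Feller property.

**Definition 1.1.** A *flow of ancestors* is a collection $(A_{s,t},-\infty<s\le t<\infty)$ of random maps from $E$ to $E$, together with sigma-fields $\mathscr F_{s,t}$ that increase with the interval $[s,t]$, such that $A_{s,t}$ is $\mathscr F_{s,t}\otimes\mathscr B(E)$-measurable and:

- **(F1)** $A_{s,s}=\mathrm{Id}$, and for $r\le s\le t$, almost surely $A_{r,t}=A_{r,s}\circ A_{s,t}$ $\ell$-a.e.
- **(F2)** $\mathscr F_{-\infty,s}$ and $\mathscr F_{s,\infty}$ are independent for every $s$, and the finite-dimensional marginals of the collection are invariant under time shifts.
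- **(F3)** $A_{0,t}(V)\to V$ in probability as $t\downarrow0$, where $V$ has law $\ell$ and is independent of $A$.

We let $\rho_{s,t}:=(A_{s,t})_*\ell$ be the distribution of the ancestors, and we set $\rho_t:=\rho_{0,t}$. By (F1), almost surely
$$\rho_{r,t}=(A_{r,s})_*\rho_{s,t}.\tag{1.2}$$
Reproduction may depend on the location in an arbitrary way. Voter models, Arratia's flow and Harris flows all fit in this framework, and so do the inverses of a flow of bridges.

Let $a$ be an atom of a probability measure $\mu$. We write $\mu^a:=\mu(\,\cdot\,|\,E\setminus\{a\})$, with the convention $\mu^a:=\mu$ if $\mu=\delta_a$. Set
$$h(\mu):=\sum_a\mu(\{a\})^2,\qquad \beta(\mu):=\sum_a\mu(\{a\})^2\,h(\mu^a).$$
Sample individuals independently from $\ell$ at time $t$. Then $\mathbb E[h(\rho_t)]$ is the probability that the first two have the same ancestor at time $0$. The quantity $\mathbb E[\beta(\rho_t)]$ is the probability that, in addition, the first two individuals outside their family also share an ancestor, or do not exist.

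**Definition 1.2.** The flow *has a single parent* if $\mathbb E[\beta(\rho_t)]=o\big(t+\mathbb E[h(\rho_t)]\big)$ as $t\downarrow0$.

This is a version of the condition of Möhle and Sagitov [12] that rules out simultaneous mergers. As in [9], it also excludes events that replace the whole population. It only constrains macroscopic events. Indeed, if $s_1(t)\ge s_2(t)$ are the two largest masses of $\rho_t$, it holds as soon as
$$\mathbb P\big(s_2(t)\ge\varepsilon(1-s_1(t))\big)=o(t)\quad\text{for every }\varepsilon>0.\tag{1.3}$$
It also holds for every $\Lambda$ flow of bridges with $\Lambda(\{1\})=0$. Both facts are checked in Section 6. We do not assume that pairs of lineages merge at a finite rate.

### 1.2 The Eves

The next definition covers at once the extinction case and the persistent case of [9, Definition 1.4].

**Definition 1.3.** Let $(\mu_t)$ be probability measures indexed by the rationals $t>s$. Suppose that $\mathrm e^1,\dots,\mathrm e^{i-1}$ have been defined, and set $R_i(t):=\mu_t(E\setminus\{\mathrm e^1,\dots,\mathrm e^{i-1}\})$. A further point $\mathrm e^i$ is the *$i$-th Eve* if for every $\varepsilon>0$ there is a rational $t_0>s$ such that $R_i(t_0)>0$ and
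$$\mu_t(\{\mathrm e^i\})\ge(1-\varepsilon)R_i(t)\quad\text{for all rational }t\ge t_0.$$

The Eves at time $s$ of a flow are those of $(\rho_{s,t})$. They are denoted $\mathrm e_s=(\mathrm e^i_s,i\geq 1)$, and we take $s=0$ when no time is specified. If the families die out one at a time, the Eves list the ancestors from the last to die to the first.

Let $S_n(\mu)$ be the law of the first $n$ distinct values of an i.i.d. sequence with law $\mu$, taken in order of appearance. We set $S_n(\mu):=0$ if $\mu$ is carried by fewer than $n$ points. We call this the *size-biased order* of $\mu$.

Suppose that the Eves are i.i.d. with law $\ell$, and split the population into finitely many types. By Lemma 2.1 below, the types are then ranked by persistence in the size-biased order of their initial frequencies. For the Wright-Fisher diffusion this law goes back to Littler [11]. The successive loss of types in exchangeable models is studied through the lookdown representation in [1, 6]. The same law is known as Harville's formula [8], or as the Independent Chip Model, and Diaconis and Ethier [4] showed that it fails for the classical gambler's ruin.

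### 1.3 The characterisation

We can now state our main result.

**Theorem 1.4.** *Let $\ell$ be diffuse and let $A$ be a flow of ancestors with a single parent. The following assertions are equivalent:*

*(a) There is a finite measure $\Lambda$ on $[0,1)$ such that $(\rho_t,t\ge0)$ is a $\Lambda$-Fleming-Viot process started from $\ell$.*

*(b) For all $t>0$ and $n\ge1$, we have $\mathbb E[S_n(\rho_t)]\le\ell^{\otimes n}$.*

*If $A$ admits almost surely an infinite sequence of Eves, they are also equivalent to:*

*(c) The Eves are i.i.d. with law $\ell$.*

*When they hold, the genealogy of an i.i.d. sample from $\ell$ is a $\Lambda$-coalescent. Moreover, at any given time the ancestors of its blocks are i.i.d. with law $\ell$ and independent of the partition.*

Assertion (c) involves neither the sizes of the families, nor their extinction times, nor any genealogical relationship. Assertion (b) remains meaningful when the Eves do not exist. Lemma 2 of Bertoin and Le Gall [2] states that the distinct ancestors of a sample through an exchangeable bridge are i.i.d. *and* independent of the partition. The theorem says that, for a flow with a single parent, the first property implies the second.

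A non-decreasing map is determined by its Stieltjes measure, so we get the converse of the unification in [9].

**Corollary 1.5.** *Let $(\mathrm F_{s,t})$ satisfy the definition of a flow of bridges [2], except that the increments of $x\mapsto\mathrm F_{s,t}(x)$ are not assumed to be exchangeable. Suppose that the left-continuous inverses $A_{s,t}:=\mathrm F_{s,t}^{-1}$ have a single parent and admit an infinite sequence of Eves. Then the Eves are i.i.d. uniform$[0,1]$ if and only if $\mathrm F$ is a $\Lambda$ flow of bridges for some $\Lambda$.*

One might expect that dropping the single parent assumption would lead to the $\Xi$-Fleming-Viot processes, which are dual to the coalescents of [12, 16]. This is false.

**Theorem 1.6.** *There is a flow of non-decreasing maps of $[0,1]$, made of Kingman's flow and of jumps with two parents that occur at a finite rate, with the following properties. It admits an infinite sequence of Eves, and these are i.i.d. uniform$[0,1]$. However, for all small $t>0$, the distribution function of $\rho_t$ does not have exchangeable increments.*

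Let us describe the proof of Theorem 1.4. The size-biased order is not symmetric, since a parent with many children tends to appear early. The product measure is symmetric, and so is the contribution of the samples in which nothing merges. Exchanging two consecutive ranks therefore cancels everything but the mergers, and shows that the parent is a typical member of the remaining population. A positivity argument then shows that this remaining population is distributed according to $\ell$. Symmetry conditions on size-biased orders were used by Pitman [13] for a different purpose, namely to characterise the laws of masses that are invariant under size-biased permutation. Here they constrain the locations of the atoms.

### 1.4 Stability and dependent reproduction

Our estimate is uniform in the state space and in the test functions, so it also yields a limit theorem. For a flow $A$ and $t>0$, define the measure
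$$\Lambda_t:=\frac1t\,\mathbb E\Big[\sum_a\rho_t(\{a\})^2\,\delta_{\rho_t(\{a\})}\Big].$$

**Theorem 1.7.** *For each $N$, let $A^N$ satisfy (F1) and (F2) on a space $(E_N,\ell_N)$, which may be finite. Let $\Lambda$ be a finite measure on $[0,1)$. Assume that:*

*(i) For every $n$, the total variation distance between $\ell_N^{\otimes n}$ and the law of the first $n$ Eves tends to $0$. Eves that do not exist are sent to a cemetery point.*

*(ii) $\lim_{t\downarrow0}\limsup_N t^{-1}\mathbb E[\beta(\rho^N_t)]=0$.*

*(iii) $\lim_{t\downarrow0}\limsup_N|\Lambda^N_t(\varphi)-\Lambda(\varphi)|=0$ for every continuous $\varphi$ on $[0,1]$.*

*Let $\chi_N:E_N\to E$ be measurable maps such that $(\chi_N)_*\ell_N$ converges weakly to $\mu$. Then the finite-dimensional marginals of $((\chi_N)_*\rho^N_t,t\in\mathbb Q_+)$ converge to those of the $\Lambda$-Fleming-Viot process started from $\mu$.*

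Conditions (ii) and (iii) only concern a sample from $\ell_N$ over a short time. Condition (i) plays the rôle of the mixing assumptions used for voter models by Chen and Cox [3]. Other ways of relaxing exchangeability are developed in [7, 17].

Independence in time is not essential either. Let $\mathbb D$ be the set of non-negative dyadic rationals.

**Theorem 1.8.** *Let $(\mathscr F_t)$ be a filtration. Let $(A_{s,t},0\le s\le t)$ satisfy (F1), with $A_{s,t}$ being $\mathscr F_t\otimes\mathscr B(E)$-measurable. Assume that, for every $s\in\mathbb D$, the Eves $\mathrm e_s$ form an infinite i.i.d. sequence with law $\ell$, independent of $\mathscr F_s$. Assume also that, for some constant $c$, all $s<t$ and all integers $T$,*
$$\mathbb E[h(\rho_{s,t})\,|\,\mathscr F_s]\le c(t-s),\qquad\lim_{j\to\infty}\sum_{0\leq k<T2^j}\mathbb E\big[\beta(\rho_{k2^{-j},(k+1)2^{-j}})\big]=0.$$
*Then there is a predictable process $(\Lambda(r),r>0)$ of finite measures on $[0,1]$ such that, for all continuous $f_1,\dots,f_n$,*
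$$G_f(\rho_t)-\int_0^tL_{\Lambda(r)}G_f(\rho_{r-})\,dr,\qquad t\in\mathbb D,$$
*is a martingale. Here $\rho_{r-}$ is the left limit along $\mathbb D$.*

When the frequencies are continuous, no flow is needed and the first two ranks suffice.

**Proposition 1.9.** *Let $X$ be a continuous process in the simplex of $\mathbb R^K$, adapted to a filtration satisfying the usual conditions. Let $\zeta$ be its hitting time of the vertices. Suppose that there is a random pair $(W,R)$ of distinct indices, the winner and the runner-up, such that for all $t$ and all $i\ne j$*
$$\mathbb P(W=i,R=j\,|\,\mathscr F_t)=\frac{X^i_tX^j_t}{1-X^i_t}\quad\text{on }\{t<\zeta\}.$$
*Then, on $[0,\zeta)$, $X$ is a local martingale and $d\langle X^i,X^j\rangle=X^i(\delta_{ij}-X^j)\,dC$ for a continuous non-decreasing adapted process $C$. In other words, $X$ is a time change of the Wright-Fisher diffusion.*

We do not address the existence of the Eves. Nor do we classify the flows with several parents whose Eves are i.i.d.

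**Organisation of the paper.** Section 2 relates the Eves to size-biased orders. Section 3 contains the main estimate. In Section 4 we prove Theorems 1.4, 1.7 and 1.8 and Proposition 1.9. Theorem 1.6 is proved in Section 5. The two checks on Definition 1.2 are given in Section 6.

## 2 The Eves

The $i$-th Eve is unique when it exists. Indeed, take $\varepsilon=1/3$ for two candidates. At the larger of the two times $t_0$, each would carry two thirds of the positive mass $R_i$. Every Eve is an atom of some $\mu_t$. These atoms can be enumerated measurably, and Definition 1.3 involves countably many conditions, so the Eves are measurable functions of $(\mu_t)$. In particular, for a flow of ancestors, $\mathrm e_s$ is independent of $\mathscr F_{-\infty,s}$, and its law is the same for all rational $s$.

The following lemma adapts the argument of [9, Proposition 5.1].

**Lemma 2.1.** *Let $r\le s$. Let $(\mu_t,t>s)$ and $(\mu'_t,t>r)$ be indexed by rationals, and suppose that $\mu'_t=\alpha_*\mu_t$ for all $t>s$, where $\alpha$ is a measurable map. If $\mathrm e^1,\dots,\mathrm e^n$ are the first Eves of $\mu$, then the distinct values among $\alpha(\mathrm e^1),\dots,\alpha(\mathrm e^n)$, in order of appearance, are the first Eves of $\mu'$.*

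*Proof.* Let $z_1,z_2,\dots$ be these values, and let $i$ be the first index such that $\alpha(\mathrm e^i)=z_j$. The map $\alpha$ sends $\mathrm e^1,\dots,\mathrm e^{i-1}$ into $\{z_1,\dots,z_{j-1}\}$. Hence for $t>s$
$$\mu_t(\{\mathrm e^i\})\le\mu'_t(\{z_j\})\le\mu'_t(E\setminus\{z_1,\dots,z_{j-1}\})\le R_i(t).$$
For $\varepsilon<1$, any time $t_0$ that is suitable for $\mathrm e^i$ is thus suitable for $z_j$. We conclude by induction on $j$. ∎

**Lemma 2.2.** *If the Eves of a flow of ancestors form an infinite i.i.d. sequence with law $\ell$, then $\mathbb E[S_n(\rho_t)]\le\ell^{\otimes n}$ for all $n$ and all rational $t>0$.*

*Proof.* Given $\mathscr F_{-\infty,t}$, the sequence $(A_{0,t}(\mathrm e^i_t),i\ge1)$ is i.i.d. with law $\rho_t$. By (1.2) and Lemma 2.1, its first $n$ distinct values coincide with $\mathrm e^1_0,\dots,\mathrm e^n_0$ whenever they exist. ∎

## 3 Size-biased orders

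There is no flow in this section. Let $\ell$ be any probability measure on $E$, and let $\rho$ be any random probability measure on $E$. We write $\mathcal U_n$ for the set of tuples $f$ of at most $n$ measurable functions bounded by $1$. Set
$$\bar h:=\mathbb E[h(\rho)],\qquad\bar\beta:=\mathbb E[\beta(\rho)],\qquad\Lambda_\rho:=\mathbb E\Big[\sum_a\rho(\{a\})^2\delta_{\rho(\{a\})}\Big],$$
$$d_m:=\sup_{(f_1,\dots,f_j)\in\mathcal U_m}\big|\mathbb E[S_j(\rho)(f_1\otimes\dots\otimes f_j)]-G_f(\ell)\big|.$$
The total mass of $\Lambda_\rho$ is $\bar h$.

Suppose that $\mu$ is carried by fewer than $m$ points. Its largest atom $a$ has mass at least $1/m$, and $h(\mu^a)\ge1/m$, so that $\beta(\mu)\ge m^{-3}$. The total mass of $\mathbb E[S_j(\rho)]$ is therefore at least $1-m^3\bar\beta$ for $j\le m$. Consequently
$$\mathbb E[S_j(\rho)]\le\ell^{\otimes j}\ \text{ for all }j\le m\quad\Longrightarrow\quad d_m\le m^3\bar\beta.\tag{3.1}$$

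The goal of this section is the following estimate.

**Proposition 3.1.** *For every $n\ge1$ and $\varepsilon>0$, there is an integer $m$ such that for all $E$, $\ell$, $\rho$ and all $f\in\mathcal U_n$*
$$\big|\mathbb E[G_f(\rho)]-G_f(\ell)-L_{\Lambda_\rho}G_f(\ell)\big|\le\varepsilon\bar h+m(\bar\beta+d_m).\tag{3.2}$$

### 3.1 An expansion

Fix $m\ge2$. Let $X_1,X_2,\dots$ be i.i.d. with law $\mu$, and let $\pi$ be the partition of $[m]$ given by the equalities among $X_1,\dots,X_m$. For $K\subset[m]$, let $\pi_K$ be the partition made of $K$ and of singletons. For functions $g_1,\dots,g_m$ bounded by $1$, the quantity
$$D(\mu):=\mathbb E\Big[\prod_{j=1}^mg_j(X_j);\ \pi=0_m\Big]$$
is symmetric in the $g_j$. For $1\le i\le m$ we set
$$c_i(s):=\sum_{r=i-1}^{m-2}(1-s)^r,$$
so that $c_m=0$.

**Lemma 3.2.** *Write $s=\mu(\{a\})$ in the sums below. With error terms bounded by $\beta(\mu)$ times a constant that depends only on $m$, we have:*

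1. $\displaystyle S_m(\mu)(g_1\otimes\dots\otimes g_m)=D(\mu)+\sum_as^2\sum_{i=1}^{m}c_i(s)\,g_i(a)\prod_{j\ne i}\mu^a(g_j)+O(\beta(\mu))$.

2. *For $\#K\ge2$,* $\displaystyle\ \mathbb E\Big[\prod_jg_j(X_j);\pi=\pi_K\Big]=\sum_as^{\#K}(1-s)^{m-\#K}\prod_{j\in K}g_j(a)\prod_{j\notin K}\mu^a(g_j)+O(\beta(\mu))$.

3. *The probability that $\pi$ has at least two non-singleton blocks is $O(\beta(\mu))$.*

*Proof.* If $\mu$ is a Dirac mass then $\beta(\mu)=1$ and there is nothing to prove, so we exclude this case.

The event $\{\pi=0_m\}$ contributes $D(\mu)$ to the left side of the first formula. We split its complement according to the first repetition. It takes the form $X_{r+2}=X_i=a$, with $1\le i\le r+1\le m-1$ and $a$ an atom.

For given $(a,i,r)$, let $B$ be the event that $X_i=X_{r+2}=a$ and that the other $r$ terms among the first $r+2$ differ from $a$. Its probability is $s^2(1-s)^r$. Given $B$, the terms of $X$ that differ from $a$ form an i.i.d. sequence $Y$ with law $\mu^a$. If $Y_1,\dots,Y_{m-1}$ are distinct, then the first repetition is indeed described by $(a,i,r)$, and the first $m$ distinct values are
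$$Y_1,\dots,Y_{i-1},\,a,\,Y_i,\dots,Y_{m-1}.$$
The conditional probability that they are not distinct is at most $m^2h(\mu^a)$. Summing over $(a,i,r)$ gives the first formula.

The second is obtained in the same way, by conditioning on $\{j\in[m]:X_j=a\}=K$. The third follows from $\sum_{a'\ne a}\mu(\{a'\})^2\le h(\mu^a)$. ∎

### 3.2 Proof of Proposition 3.1

Suppose that the proposition fails for some $n$ and $\varepsilon$. For every $k\ge n$, there are then $E_k,\ell_k,\rho_k$ and $f^k\in\mathcal U_n$ that violate (3.2) with $m=k$. Along a subsequence, and after decreasing $n$ if necessary, $f^k$ has exactly $n$ components. We have $n\geq 2$, since for $n=1$ the left side of (3.2) is at most $d_1$.

The measures $S_n(\mu)$ and $\mu^{\otimes n}$ both dominate the restriction of $\mu^{\otimes n}$ to distinct coordinates, with an excess mass of at most $\binom n2h(\mu)$. Also $|L_{\Lambda_\rho}G_f|\le n^2\bar h$. The left side of (3.2) is therefore at most $d_n+2n^2\bar h$. Writing $\bar h_k,\bar\beta_k,d_{m,k}$ for the quantities attached to $(\ell_k,\rho_k)$, we deduce that $\bar h_k>0$ and that for every fixed $m$
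$$\bar\beta_k+d_{m,k}=o(\bar h_k).\tag{3.3}$$

Let $Q:=[-1,1]^n$, and regard $f^k$ as a map from $E_k$ to $Q$. Set $\nu_k:=f^k_*\ell_k$ and
$$M_k:=\frac1{\bar h_k}\,\mathbb E\Big[\sum_a\rho_k(\{a\})^2\,\delta_{(\rho_k(\{a\}),\,f^k(a),\,f^k_*\rho_k^a)}\Big].$$
This is a probability measure on the compact space $[0,1]\times Q\times\mathscr M_1(Q)$, where $\mathscr M_1(Q)$ is the set of probability measures on $Q$. A generic point is denoted $(s,z,p)$. Its coordinates stand for the size of a family, the location of its parent, and the rest of the population. Along a subsequence, $M_k\to M$ and $\nu_k\to\nu$ weakly.

Below, $g,g_1,\dots,g_m$ are continuous functions on $Q$, and we apply Lemma 3.2 to the functions $g_j\circ f^k$.

**Step 1: under $M$, the conditional law of $z$ given $(s,p)$ is $p$.** The first formula of Lemma 3.2 and (3.3) give
$$\lim_k\frac1{\bar h_k}\Big(\prod_{j=1}^m\nu_k(g_j)-\mathbb E[D(\rho_k)]\Big)=\int\sum_{i=1}^mc_i(s)\,g_i(z)\prod_{j\ne i}p(g_j)\,dM.\tag{3.4}$$
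The left side is symmetric in the $g_j$. Fix $i<m$, apply (3.4) with $(g_i,g_{i+1})=(g,1)$ and then with $(g_i,g_{i+1})=(1,g)$, and subtract. Only the terms $i$ and $i+1$ are affected. Since $c_i(s)-c_{i+1}(s)=(1-s)^{i-1}$, we get
$$\int(1-s)^{i-1}\big(g(z)-p(g)\big)\prod_{j\ne i,i+1}p(g_j)\,dM=0.$$
Here $i\ge1$ and $m>i$ are arbitrary, and any $g_j$ may equal $1$. By the Stone-Weierstrass theorem, the functions $(1-s)^{i-1}\prod_jp(g_j)$ span a dense subspace of the continuous functions of $(s,p)$. The claim follows.

**Step 2: a general limit.** Define
$$q_m(s):=\sum_{i=1}^mc_i(s)=\sum_{r=0}^{m-2}(r+1)(1-s)^r=\sum_{\substack{K\subset[m]\\ \#K\ge2}}s^{\#K-2}(1-s)^{m-\#K}.$$
The last equality holds because both sides, multiplied by $s^2$, give the probability of at least two successes in $m$ trials. By Step 1, the right side of (3.4) equals $\int q_m(s)\prod_jp(g_j)\,dM$.

For a function $\psi$ on the partitions of $[m]$, set
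$$\Gamma_k(\mu):=\mathbb E\Big[\psi(\pi)\prod_{j=1}^mg_j(f^k(X_j))\Big],$$
where the $X_j$ are i.i.d. with law $\mu$. We split this expectation according to $\pi$. We use (3.4) for $\pi=0_m$, and the last two statements of Lemma 3.2 together with Step 1 for the other partitions. This yields
$$\begin{aligned}&\lim_k\frac1{\bar h_k}\Big(\mathbb E[\Gamma_k(\rho_k)]-\psi(0_m)\prod_j\nu_k(g_j)\Big)\\&\quad=\int\sum_{\#K\ge2}s^{\#K-2}(1-s)^{m-\#K}\Big(\psi(\pi_K)\,p\Big(\prod_{j\in K}g_j\Big)\prod_{j\notin K}p(g_j)-\psi(0_m)\prod_jp(g_j)\Big)dM.\end{aligned}\tag{3.5}$$

**Step 3: $p=\nu$ almost everywhere under $M$.** Take $m=4+r$ with $r\ge2$, and $g_5=\dots=g_m=1$. Let $\psi$ be the indicator that $5,\dots,m$ lie in distinct blocks. Both sides of (3.5) are multilinear in the $g_j$, and $\nu_k(g)\to\nu(g)$. We may therefore take $g_1=\dots=g_4$ equal to $g-\nu_k(g)$ on the left and to $g-\nu(g)$ on the right. With this choice $\prod_j\nu_k(g_j)=0$, and
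$$\Gamma_k(\mu)=\big(\mu(g\circ f^k)-\nu_k(g)\big)^4\;\mathbb P(X_5,\dots,X_m\text{ are distinct})\ge0.$$
Hence the right side of (3.5) is non-negative.

Let us compute its integrand. Put $u:=p(g)-\nu(g)$, and let $\kappa_j$ be the $j$-th central moment of $g$ under $p$. Let $\theta_r(s):=1-s^2q_r(s)$ be the probability of at most one success in $r$ trials. The large bracket in (3.5) vanishes when $\#K\le1$. For $s>0$ we can thus sum over all $K$, seen as a random set containing each index independently with probability $s$. The integrand equals
$$\frac1{s^2}\Big(\theta_r(s)\int\big(u+s(g(y)-p(g))\big)^4p(dy)-u^4\Big)=\theta_r(s)\big(6u^2\kappa_2+4su\kappa_3+s^2\kappa_4\big)-q_r(s)\,u^4.$$
By continuity, the last expression is also valid at $s=0$. Therefore
$$\int q_r(s)\,u^4\,dM\le\int\theta_r(s)\big(6u^2\kappa_2+4su\kappa_3+s^2\kappa_4\big)\,dM.$$
As $r\to\infty$, the right side converges to $6\int_{\{s=0\}}u^2\kappa_2\,dM<\infty$. Since $q_r(0)=\binom r2$, this forces $u=0$ a.e. on $\{s=0\}$. The right side thus tends to $0$. Since $q_r\ge1$, we obtain $\int u^4dM=0$. Letting $g$ run through a countable dense set proves the claim.

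**Step 4: conclusion.** Let $\Lambda$ be the law of $s$ under $M$, so that $\Lambda_{\rho_k}/\bar h_k\to\Lambda$. Apply (3.5) with $m=n$, $\psi=1$, and $g=(g_1,\dots,g_n)$ the coordinate functions of $Q$. By Step 3,
$$\lim_k\frac{\mathbb E[G_{f^k}(\rho_k)]-G_{f^k}(\ell_k)}{\bar h_k}=L_\Lambda G_g(\nu)=\lim_k\frac{L_{\Lambda_{\rho_k}}G_{f^k}(\ell_k)}{\bar h_k}.$$
The left side of (3.2) is then $o(\bar h_k)$, whereas it was assumed to exceed $\varepsilon\bar h_k$. This contradiction ends the proof. ∎

## 4 Rigidity

### 4.1 Iteration

Let $A$ satisfy (F1) and (F2). We write $\bar h(t),\bar\beta(t),d_m(t)$ for the quantities of Section 3 attached to $\rho=\rho_t$. Note that $\Lambda_{\rho_t}=t\Lambda_t$.

**Lemma 4.1.** *For every $n$ and $\varepsilon>0$ there is an integer $m$, which does not depend on the flow, such that for all $t>0$, $k\ge1$ and $f\in\mathcal U_n$*
$$\big|\mathbb E[G_f(\rho_{kt})]-P^{\Lambda_t}_{kt}G_f(\ell)\big|\le k\Big(\varepsilon\bar h(t)+m\big(\bar\beta(t)+d_m(t)+\bar h(t)^2\big)\Big).$$

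*Proof.* Let $\mathcal C$ be the convex hull of the functions $G_f$, $f\in\mathcal U_n$. By (1.1), it is stable under $P^{\Lambda_t}$. For $H\in\mathcal C$, Taylor's formula gives
$$|P^{\Lambda_t}_tH-H-tL_{\Lambda_t}H|\le n^4\bar h(t)^2.$$
For every measurable $\alpha:E\to E$ we have $G_f(\alpha_*\mu)=G_{f\circ\alpha}(\mu)$ and $L_\Lambda G_f(\alpha_*\mu)=L_\Lambda G_{f\circ\alpha}(\mu)$. Condition on $\mathscr F_{-\infty,jt}$, and use (1.2), (F2) and Proposition 3.1 with $\alpha=A_{0,jt}$. After increasing $m$, we find that
$$\big|\mathbb E[H(\rho_{(j+1)t})]-\mathbb E[P^{\Lambda_t}_tH(\rho_{jt})]\big|\le\varepsilon\bar h(t)+m\big(\bar\beta(t)+d_m(t)+\bar h(t)^2\big).$$
Apply this to $H=P^{\Lambda_t}_{(k-j-1)t}G_f$ and sum over $0\le j<k$. ∎

### 4.2 Proof of Theorem 1.4

Suppose that (a) holds. By (1.1), an i.i.d. sample from $\rho_t$ is obtained by giving i.i.d. values with law $\ell$ to the blocks of $\Pi_t$. As $\ell$ is diffuse, $\mathbb E[S_n(\rho_t)]=\mathbb P(\#\Pi_t\ge n)\,\ell^{\otimes n}$, which gives (b).

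Next, by the lookdown representation (see [5] and [9, Section 1.1]), the process $(\rho_t)$ has the law of
$$\sum_iw_i(t)\delta_{\xi_i}+\Big(1-\sum_iw_i(t)\Big)\ell,$$
where the $\xi_i$ are i.i.d. with law $\ell$ and independent of the masses $w$. If the Eves exist, they are the $\xi_{\sigma(i)}$ for an injection $\sigma$ that depends only on $w$. This gives (c), as in [9, Corollary 3.5].

In view of Lemma 2.2, it remains to deduce (a) from the validity of (b) at rational times. Until further notice, $t$ is rational. Since $\ell$ is diffuse, (F3) implies that $\bar h(t)\to0$ as $t\downarrow0$. Combining Lemma 4.1 with (3.1) and Definition 1.2, we get, for each $n$,
$$\sup_{k\ge1}\,\sup_{f\in\mathcal U_n}\frac1k\big|\mathbb E[G_f(\rho_{kt})]-P^{\Lambda_t}_{kt}G_f(\ell)\big|=o\big(t+\bar h(t)\big).\tag{4.1}$$

We claim that $\bar h(t)=O(t)$. Otherwise $t/\bar h(t)\to0$ along some sequence $t\downarrow0$. Take $k=\lceil1/\bar h(t)\rceil$, so that $kt\to0$ and $k\bar h(t)\to1$. Let $g$ be continuous with $\mathrm{Var}_\ell(g)>0$. By (4.1) and (1.1),
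$$\mathbb E[\rho_{kt}(g)^2]\longrightarrow\ell(g)^2+(1-e^{-1})\mathrm{Var}_\ell(g).$$
But (F3) shows that $\rho_{kt}(g)\to\ell(g)$ in probability, a contradiction.

The measures $\Lambda_t$ therefore have bounded mass near $t=0$, and $\Lambda_{t_j}\to\Lambda$ weakly along some rational sequence $t_j\downarrow0$. Fix a real $T>0$, and set $T_j:=t_j\lfloor T/t_j\rfloor$. By (4.1),
$$\mathbb E[G_f(\rho_{T_j})]\longrightarrow P^\Lambda_TG_f(\ell).$$
Put $u_j:=T-T_j$. The measure $\rho_{u_j,T}$ is independent of $A_{0,u_j}$ and has the law of $\rho_{T_j}$. Its mean is $\ell$, by (b) with $n=1$. Hence, for $g$ continuous, (1.2) and (F3) give
$$\mathbb E\big|\rho_T(g)-\rho_{u_j,T}(g)\big|\le\mathbb E\big|g(A_{0,u_j}(V))-g(V)\big|\longrightarrow0.$$
We conclude that $\mathbb E[G_f(\rho_T)]=P^\Lambda_TG_f(\ell)$ for continuous $f$. This identifies the law of $\rho_T$, so the identity extends to bounded measurable $f$. Applying it to $f\circ A_{0,s}$ yields
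$$\mathbb E[G_f(\rho_{s+T})\,|\,\mathscr F_{-\infty,s}]=P^\Lambda_TG_f(\rho_s).$$
Thus $\rho$ is a $\Lambda$-Fleming-Viot process. As $\beta$ equals $1$ on Dirac masses, $\bar\beta(t)\ge1-e^{-t\Lambda(\{1\})}$. Since $\bar\beta(t)=o(t)$, we have $\Lambda(\{1\})=0$.

Finally, let $V_1,V_2,\dots$ be i.i.d. with law $\ell$ and independent of $A$. The sequence $(A_{-t,0}(V_i))$ is an i.i.d. sample from a measure distributed as $\rho_t$. Its partition therefore has the law of $\Pi_t$, and its distinct values are i.i.d. with law $\ell$, independent of the partition. By (F2), these values are independent of $\mathscr F_{-\infty,-t}$, so the argument can be repeated from time $-t$. By (F1) and induction, the partitions have the finite-dimensional marginals of the $\Lambda$-coalescent. ∎

### 4.3 Proof of Theorem 1.7

Let $\eta_N(n)$ be the distance in (i). Fix $n\geq m\geq 2$ and a rational $t>0$. Couple the first $n$ Eves at time $t$ with i.i.d. variables $V_1,\dots,V_n$ of law $\ell_N$, independently of $\mathscr F_{-\infty,t}$, so that they differ with probability $\eta_N(n)$. Let $p^N_n(t)$ be the probability that $V_1,\dots,V_n$ have fewer than $m$ distinct ancestors at time $0$. Outside an event of probability at most $\eta_N(n)+p^N_n(t)$, Lemma 2.1 identifies their first $m$ distinct ancestors with the first $m$ Eves at time $0$. Hence
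$$d^N_m(t)\le4\eta_N(n)+2p^N_n(t).$$
By the last two statements of Lemma 3.2, together with (ii) and (iii),
$$\limsup_{t\downarrow0}\limsup_N\frac{p^N_n(t)}t\le\int\sum_{k\ge n-m+2}\binom nks^{k-2}(1-s)^{n-k}\Lambda(ds).$$
The integrand is at most $4$ on $[1/2,1]$ and at most $\binom n{m-2}2^{m-n}$ on $[0,1/2]$. It tends to $0$ on $[0,1)$ as $n\to\infty$. Therefore $\limsup_Nd^N_m(t)=o(t)$ along the rationals.

Fix a rational $T>0$ and apply Lemma 4.1 with $t=T/k$. Let $N\to\infty$, then $k\to\infty$, and then $\varepsilon\to0$. By (1.1), the action of $P^\Lambda_T$ on $\mathcal U_n$ depends continuously on finitely many moments of $\Lambda$, uniformly in $f$ and in the initial measure. We obtain, for every $n$,
$$\sup_{f\in\mathcal U_n}\big|\mathbb E[G_f(\rho^N_T)]-P^\Lambda_TG_f(\ell_N)\big|\longrightarrow0.$$
Applied to $f\circ\chi_N\circ A^N_{0,s}$, this shows that
$$\mathbb E\big[G_f((\chi_N)_*\rho^N_{s+T})\,\big|\,\mathscr F_{-\infty,s}\big]-P^\Lambda_TG_f\big((\chi_N)_*\rho^N_s\big)\longrightarrow0$$
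uniformly. The functions $G_f$ with $f$ continuous span a dense algebra that is stable under $P^\Lambda_T$. The theorem follows by induction on the number of times. ∎

### 4.4 Proofs of Theorem 1.8 and Proposition 1.9

*Proof of Theorem 1.8.* Let $s<t$ belong to $\mathbb D$. The proof of Lemma 2.2 gives $\mathbb E[S_n(\rho_{s,t})\,|\,\mathscr F_s]\le\ell^{\otimes n}$. With $n=1$, we see that $(\rho_t(g),t\in\mathbb D)$ is a bounded martingale for every continuous $g$, so the left limits exist.

For $r\in(k2^{-j},(k+1)2^{-j}]$, put $r_j:=k2^{-j}$ and
$$\Lambda^j(r):=2^j\,\mathbb E\Big[\sum_a\rho_{r_j,r_j+2^{-j}}(\{a\})^2\,\delta_{\rho_{r_j,r_j+2^{-j}}(\{a\})}\,\Big|\,\mathscr F_{r_j}\Big].$$
These processes are predictable and have mass at most $c$. Along a subsequence, $\Lambda^j(\cdot)(\varphi)$ converges weakly in $L^2(\mathbb P\otimes dr)$ on bounded time intervals, for every $\varphi$ in a countable dense $\mathbb Q$-subspace of $C([0,1])$ containing $1$. The limits are predictable, and they are a.e. linear, positive and bounded in $\varphi$. By the Riesz theorem, they define a predictable process of measures $\Lambda(r)$.

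Let $f\in\mathcal U_n$ be continuous, and let $Z$ be $\mathscr F_s$-measurable with $|Z|\le1$. On each dyadic interval of $[s,t]$, apply Proposition 3.1 and (3.1) under the conditional law given $\mathscr F_{r_j}$, with the functions $f\circ A_{0,r_j}$. Summing, we get
$$\limsup_j\Big|\mathbb E\Big[Z\Big(G_f(\rho_t)-G_f(\rho_s)-\int_s^tL_{\Lambda^j(r)}G_f(\rho_{r_j})\,dr\Big)\Big]\Big|\le\varepsilon c(t-s).$$
By bounded convergence, we may replace $\rho_{r_j}$ by $\rho_{r-}$. We may then replace $\Lambda^j$ by $\Lambda$, since the weak convergence is tested against bounded processes. As $\varepsilon$ is arbitrary, the proof is complete. ∎

*Proof of Proposition 1.9.* We work up to the first time at which some coordinate reaches $1-1/m$, and then let $m\to\infty$. The processes $N^{ij}:=X^iX^j/(1-X^i)$ are martingales, and so is $X^i=\sum_{j\ne i}N^{ij}$. The finite variation part of $N^{ij}$ in Itô's formula must vanish, which gives
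$$d\langle X^i,X^j\rangle=-\frac{X^j}{1-X^i}\,d\langle X^i\rangle,\qquad i\ne j.$$
The left side is symmetric. Setting $dC^i:=d\langle X^i\rangle/(1-X^i)$, we get $X^jdC^i=X^idC^j$. Summing over $j$ yields $dC^i=X^idC$, where $C:=\sum_jC^j$. The formula for the brackets follows. ∎

## 5 Two parents

In this section $\ell$ is the Lebesgue measure on $[0,1]$. We start with a single reproduction event. Pick $(u,v)\in\{1,2\}\times\{3,4\}$ with probability $1/(3u)$. Given $(u,v)$, let $a$ be uniform on $[0,1/2]$ if $u+v$ is even, and uniform on $[1/2,1]$ otherwise. Let $a'$ be uniform on $[0,1]$ and independent of the rest. Set
$$\mu:=\frac{\ell+u\,\delta_a+(v-u)\,\delta_{a'}}{1+v}.$$

**Lemma 5.1.** *For every $n$, we have $\mathbb E[S_n(\mu)]=\ell^{\otimes n}$.*

*Proof.* Let $J$ be the rank of $a$ in the size-biased order. The other values are i.i.d. uniform and independent of $(J,a)$. It thus suffices to show that $a$ is uniform given $J$.

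Generate the sample in continuous time, with $a$, $a'$ and the diffuse part arriving at rates $u$, $v-u$ and $1$. The first arrival of $a$ occurs at an exponential time $\tau$ with parameter $u$. For $y\in[0,1]$,
$$\mathbb E\big[(1-y)^{J-1}\,\big|\,u,v\big]=\mathbb E\big[e^{-y\tau}\big(1-y+ye^{-(v-u)\tau}\big)\,\big|\,u,v\big]=u\Big(\frac{1+u}{u+y}-\frac v{v+y}\Big).$$
After multiplication by $1/(3u)$, this is a function of $u$ minus a function of $v$. Its sum against $(-1)^{u+v}$ therefore vanishes. Hence $\mathbb E[(-1)^{u+v};J=j]=0$ for every $j$. Given $J$, the point $a$ is equally likely to lie in either half of $[0,1]$, and it is uniform there. ∎

*Proof of Theorem 1.6.* Take a measurable version of the flow of bridges with $\Lambda=\delta_0$. At the times of an independent Poisson process of rate $3$, insert the distribution functions of independent copies of $\mu$. Composing in chronological order defines a flow $\mathrm F$ of non-decreasing maps, whose inverses form a flow of ancestors.

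We first determine its Eves. For Kingman's flow, the Eves at any fixed time form an infinite i.i.d. uniform sequence [9, Theorem 1.6 and Corollary 3.5]. Condition on the positive jump times $\tau_1<\tau_2<\dots$, and set $\tau_0:=0$. Let $\mathrm F^{(k)}$ be the flow in which the jumps after $\tau_k$ are deleted. Its Eves at time $\tau_k$ are i.i.d. uniform. We move backward from there to time $0$, and check that this property is preserved.

Across a jump, it is preserved by Lemmas 2.1 and 5.1. Now consider the interval $(\tau_{j-1},\tau_j)$, on which the flow is Kingman's. Finitely many ancestors survive this interval. By Lemma 2.1 they are the first Eves at time $\tau_{j-1}$, ranked by the order in which their descendants appear among the Eves at time $\tau_j-$. All the other families die within the interval, so their ranking is the same as in Kingman's flow. The Eves at time $\tau_{j-1}$ are thus a function of the flow on this interval and of the Eves at time $\tau_j-$. This function, and the joint law of its two arguments, are the same as for Kingman's flow. Hence these Eves are i.i.d. uniform.

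We have shown that the Eves of $\mathrm F^{(k)}$ at time $0$ are i.i.d. uniform. Let us now remove the conditioning. Almost surely, one of the intervals between jumps has a single surviving ancestor. From then on $\rho_t$ is a constant Dirac mass, whatever the later jumps. Consequently $\mathrm F$ and $\mathrm F^{(k)}$ have the same Eves at time $0$ for all large $k$, and the Eves of $\mathrm F$ are i.i.d. uniform.

We turn to exchangeability. Let $\varphi:=\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1]}$, and consider
$$I(t):=\mathbb E\Big[\sum_x\rho_t(\{x\})^2\varphi(x)\Big]=\mathbb E\big[\varphi(A_{0,t}(V_1));\,A_{0,t}(V_1)=A_{0,t}(V_2)\big],$$
where $V_1,V_2$ are independent and uniform. For an exchangeable bridge, the jump locations are uniform and independent of the jump sizes, so this quantity would vanish. In particular, the event with no Poisson time in $[0,t]$ contributes $0$. The event with two or more contributes $O(t^2)$.

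Suppose that there is exactly one Poisson time. Followed backward, the two lineages reach it at independent uniform locations, except with probability $O(t)$. Beyond it, their distinct locations have a bounded density. The remaining Kingman interval therefore merges them, or changes the value of $\varphi$, with probability $o(1)$. The atom $a'$ contributes nothing by symmetry, and we get
$$I(t)=t\sum_{u,v}\frac{(-1)^{u+v}}u\Big(\frac u{1+v}\Big)^2+o(t)=-\frac{9}{400}\,t+o(t).$$
This is non-zero for all small $t>0$. ∎

## 6 Appendix

### 6.1 Condition (1.3) implies a single parent

Let $s_1\ge s_2\ge\dots$ be the masses of the atoms of $\mu$, and suppose that $s_2<\varepsilon(1-s_1)$ with $\varepsilon\le1$. We use the fact that $h$ is at most the largest mass. The largest atom contributes at most $\varepsilon h(\mu)$ to $\beta(\mu)$. Every other atom $a$ has mass at most $1/2$, so $h(\mu^a)\le2s_1$. Together, these atoms contribute at most $2s_1\sum_{i\ge2}s_i^2$.

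If $s_1\le\sqrt\varepsilon$, this is at most $2\sqrt\varepsilon\,h(\mu)$. Otherwise it is at most $2s_1s_2\le2\sqrt\varepsilon\,s_1^2$. In both cases $\beta(\mu)\le3\sqrt\varepsilon\,h(\mu)$. Since $\beta\le1$, we obtain
$$\bar\beta(t)\le3\sqrt\varepsilon\,\bar h(t)+\mathbb P\big(s_2(t)\ge\varepsilon(1-s_1(t))\big),$$
and the claim follows.

### 6.2 A $\Lambda$ flow of bridges has a single parent

Recall the interpretation of $\bar\beta(t)$ given in Subsection 1.1, and look at the first $m\geq 4$ sampled lineages. On the corresponding event, either they undergo at least two mergers before time $t$, or their only merger involves at least $m-1$ of them. Hence
$$\limsup_{t\downarrow0}\frac{\bar\beta(t)}t\le\lambda_{m,m}+m\lambda_{m,m-1}=\int x^{m-3}\big(x+m(1-x)\big)\Lambda(dx).$$
By dominated convergence, the right side tends to $\Lambda(\{1\})=0$ as $m\to\infty$.
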